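# Identifiability and estimation of stable copulas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stable copulas are the copulas of multivariate stable laws. Their parameters are an index $\alpha\in(0,2]$ and a spectral measure. The index is usually read from the marginal tails, which a copula discards, and it cannot be recovered from tail dependence either. We prove that the copula nevertheless determines $\alpha$, in every dimension and for every spectral measure, as soon as one pair of components is neither independent nor perfectly dependent. If every component belongs to such a pair, the copula determines the whole law up to marginal locations and scales, provided that $\alpha\ne1$ or that the laws are strictly stable. We deduce a strongly consistent rank-based estimator.

## 1. Introduction

Stable laws are the limits of normalized sums of i.i.d. random vectors; see [18, 21]. A random vector $X$ in $\mathbb R^d$ is stable with index $\alpha\in(0,2]$ when $E e^{i\xi\cdot X}=e^{-\psi(\xi)}$, where

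$$\psi(\xi)=\int\omega_\alpha(\xi\cdot\theta)\,\sigma(d\theta)-i\xi\cdot\mu,\qquad
\omega_\alpha(t)=\begin{cases}|t|^\alpha\{1-i\tan(\pi\alpha/2)\operatorname{sgn}t\},&\alpha\ne1,\\ |t|+\frac{2i}{\pi}t\log|t|,&\alpha=1.\end{cases}\tag{1}$$

Here $\mu\in\mathbb R^d$, and the spectral measure $\sigma$ is a finite measure on the unit sphere. We always assume that no component is constant. The copula of $X$ is then unique, and is called a stable copula.

After a unique increasing affine change of each component, the $j$-th margin has exponent

$$\tfrac{1+\beta_j}{2}\,\omega_\alpha(t)+\tfrac{1-\beta_j}{2}\,\omega_\alpha(-t),\qquad \beta_j\in[-1,1].$$

We then say that $X$ is *standardized*. In this case $\int|\theta_j|^\alpha d\sigma=1$, the skewness is $\beta_j=\int|\theta_j|^\alpha\operatorname{sgn}\theta_j\,d\sigma$, and $\mu=0$ if $\alpha\neq1$. A standardized vector is strictly stable, i.e., $\psi$ is positively homogeneous of degree $\alpha$, unless $\alpha=1$ and some $\beta_j\ne0$.

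Stable copulas have been used in credit risk as deformations of the Gaussian copula, with parameters calibrated to market data [15]. Classical estimators of $(\alpha,\sigma)$, such as those of [13], require the stable vector itself to be observed. In a copula model, it is observed only through unknown increasing transformations of its components. The first question is therefore whether two standardized stable laws can have the same copula.

This question has been studied for other families. Derumigny and Fermanian [5] recover the marginal law of an elliptical vector from sections of its copula, under regularity conditions. Their result separates elliptical stable laws from one another when the correlation matrix is not the identity. For max-stable laws, the answer is negative: powers of the components change the index and preserve the copula. A related ambiguity appears in Archimax models [3, 6]. We know of no answer for general stable laws.

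The tails suggest a negative answer here too. Replace every jump $(x_1,\dots,x_d)$ in the Lévy–Itô representation of $X$ by $(|x_j|^{\alpha/\tilde\alpha}\operatorname{sgn}x_j)_j$. This gives a stable law of any prescribed index $\tilde\alpha\in(0,2)$ with the same Lévy copula [10], and with the same tail dependence function (A.2). Hence the index must be found elsewhere in the copula, although $\sigma$ is arbitrary and neither the density nor the quantiles are explicit.

Section 2 shows that the answer is positive. The only point left open is the identifiability of skewness when $\alpha=1$. Section 3 gives a consistent estimator. The classical results that we use are stated in the appendices.

## 2. Identifiability of stable copulas

Call a pair $(X_i,X_j)$ *proper* if its copula is neither the independence copula nor one of the two Fréchet–Hoeffding bounds. By (S1) in Appendix A, this means that the pair is neither independent nor carried by a line. Let $J$ be the set of indices that belong to some proper pair. It depends on the copula only.

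**Theorem 1.** *Let $X$ and $Y$ be standardized stable vectors in $\mathbb R^d$, with indices $\alpha$ and $\tilde\alpha$ and with the same copula. Assume $J\neq\emptyset$.*

*(i) We have $\alpha=\tilde\alpha$.*

*(ii) If $\alpha\ne1$, or if $X$ and $Y$ are strictly stable, then $(X_j)_{j\in J}$ and $(Y_j)_{j\in J}$ have the same law.*

**Remark 1.** The restriction to $J$ cannot be removed. If $j\notin J$, then $X_j$ and its affine copies form a block that is independent of the other components. The skewness of this block can be changed without affecting the copula. If $J=\emptyset$, the index can be changed too.

**Example 1.** Consider the one-factor model $X_j=a_jZ_0+(1-a_j^\alpha)^{1/\alpha}Z_j$, where $0<a_j<1$ and $Z_0,Z_1,\dots$ are i.i.d. standardized stable variables with skewness $\beta$. Every pair is proper. When $\alpha\notin\{1,2\}$, the copula of $(X_1,X_2)$ therefore determines $\alpha$, $\beta$ and $\sigma$, hence both $a_1$ and $a_2$. In the Gaussian case, it determines only the product $a_1a_2$.

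It is enough to prove the theorem for one proper pair. In the rest of this section, $d=2$ and all pairs are proper. The objects attached to $Y$ carry a tilde, and $c,K$ denote positive constants that may change from line to line.

Let $p$ be the density of $X$. Let $F_j$, $f_j$ and $I_j$ be the cdf, the density and the interior of the support of $X_j$. By (S2), $T_j:=\tilde F_j^{-1}\circ F_j$ is an increasing diffeomorphism from $I_j$ onto $\tilde I_j$, and $Y\overset d=(T_1(X_1),T_2(X_2))$. Because of the standardization, $T_j$ is the identity as soon as it is affine.

For a bounded Borel function $\chi$, set $G_\chi(x):=E[\chi(X_1)\mathbf 1(X_2\le x)]$. The equality of the copulas gives

$$G_\chi=\tilde G_{\tilde\chi}\circ T_2\quad\text{on }I_2,\qquad\tilde\chi:=\chi\circ T_1^{-1}.\tag{2}$$

If $\chi(x)=e^{i\xi x}$, the derivative of $G_\chi$ is

$$g_\xi(x):=\frac1{2\pi}\int e^{-ix\eta-\psi(\xi,\eta)}\,d\eta.\tag{3}$$

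If $\chi(x)=\int\check\chi(\xi)e^{i\xi x}d\xi$ with $\check\chi\in L^1$, then $G_\chi'=\int\check\chi(\xi)g_\xi\,d\xi$.

### 2.1. Indices at least one

We first study a single pair with $1<\alpha<2$. Put $\rho:=\alpha/(\alpha-1)$ and $F:=F_2$.

The function $\psi$ is $C^1$, with $|\nabla\psi(\xi)|\le K|\xi|^{\alpha-1}$ and $\operatorname{Re}\psi(\xi)\ge c|\xi|^\alpha$. Thus $z\mapsto(\xi\mapsto g_\xi(z))$ is entire with values in the Sobolev space $H^1(\mathbb R)$, and its norm is at most $K\exp(K|z|^\rho)$. The Fourier transform maps $H^1$ continuously into $L^1$. Hence

$$\mathbf G(z):=\int_{-\infty}^0p(\cdot,x)\,dx+\int_0^zp(\cdot,w)\,dw$$

is an entire function with values in $L^1(\mathbb R)$, and

$$G_\chi(z)=\int\chi\,\mathbf G(z),\qquad F=G_1,\qquad\|\mathbf G(z)\|_1\le K\exp(K|z|^\rho).\tag{4}$$

Write $\psi(0,\eta)=\lambda\eta^\alpha$ for $\eta>0$, where $|\arg\lambda|<\pi/2$. Set $\vartheta:=(\pi/2+\arg\lambda)/\alpha$, so that $0<\vartheta<\vartheta+\pi/\rho<\pi$. Let $\Sigma$ be the closed sector $\vartheta\le\arg z\le\vartheta+\pi/\rho$, and $\Sigma^*$ its reflection in the real axis. The complement of $\Sigma\cup\Sigma^*$ consists of two open sectors $V_+\ni1$ and $V_-\ni-1$. Let $\delta(z)$ be the distance from $z$ to $\Sigma\cup\Sigma^*$.

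**Proposition 2.** *We have $|F-1|\le K\delta^{-\alpha}$ on $V_+$ and $|F|\le K\delta^{-\alpha}$ on $V_-$. Moreover, $F$ is unbounded on every ray from the origin that is interior to $\Sigma$ or $\Sigma^*$.*

**Proof of Proposition 2.** We have $2\pi F'(z)=L(z)+\overline{L(\bar z)}$, where $L(z):=\int_0^\infty e^{-iz\eta-\lambda\eta^\alpha}d\eta$. Since $\alpha>1$, the path can be rotated to $\eta=te^{-i\phi}$ for every $\phi\in(\vartheta-\pi/\alpha,\vartheta)$. On this path, $\operatorname{Re}(\lambda\eta^\alpha)>0$ and $|e^{-iz\eta}|=e^{-td_\phi}$, with $d_\phi:=-\operatorname{Im}(ze^{-i\phi})$. If $d_\phi>0$, the bound $|e^{-\lambda\eta^\alpha}-1|\le|\lambda|t^\alpha$ gives

$$|L(z)-1/(iz)|\le Kd_\phi^{-1-\alpha}.$$

For $z\notin\Sigma$, the supremum of $d_\phi$ is the distance from $z$ to the convex cone $\Sigma$. The terms in $1/z$ cancel in $F'$, so $|F'|\le K\delta^{-1-\alpha}$.

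The sector $V_+$ is stable under the addition of a thin sector around $\mathbb R_+$. Hence $\delta(z+t)\ge\delta(z)+ct$ for $z\in V_+$ and $t>0$. Comparison with the real axis shows that $F(z+t)\to1$ as $t\to\infty$, and integration in $t$ gives the first bound. The second is obtained in the same way.

Suppose $F$ is bounded on a ray interior to $\Sigma$. This ray cuts $\Sigma$ into two sectors, which can be slightly enlarged into $V_\pm$ while keeping openings below $\pi/\rho$. By (4) and (C1), $F$ is bounded on both. It is then bounded on the upper half-plane and, by reflection, on $\mathbb C$. This is impossible. $\square$

The next result is the main step. Its proof uses a common right factor of all the functions $G_\chi$, in the sense of Eremenko and Rubel [7].

**Proposition 3.** *Let $1<\alpha<2$. If $a$ and $b$ are nonconstant holomorphic functions on a disc and $\mathbf G\circ a=\mathbf G\circ b$, then $a=b$.*

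**Proof of Proposition 3.** *Step 1: if $\mathbf G=\Phi\circ h$ with $\Phi:\mathbb C\to L^1$ and $h$ entire, then $h$ is affine.* We may assume $h(0)=0$. Put $\Phi_\chi:=\int\chi\,\Phi$, so that $F=\Phi_1\circ h$.

Suppose $h$ is a polynomial of degree $n\ge2$. Near infinity, there is a conformal map $\tau(z)=e^{2\pi i/n}z+O(1)$ with $h\circ\tau=h$, hence $F\circ\tau=F$. Thus $F\to1$ along every ray of the open sector $e^{2\pi i/n}V_+$. By Proposition 2, this sector meets neither $V_-$ nor the interiors of $\Sigma$ and $\Sigma^*$. It must then equal $V_+$, which is absurd.

Suppose $h$ is transcendental. Writing $M$ for the maximum modulus, Pólya's inequality (C2) and (4) give

$$M\big(cM(r/2,h),\Phi_\chi\big)\le K\|\chi\|_\infty\exp(Kr^\rho).\tag{5}$$

Since $M(r,h)$ grows faster than any power of $r$, the function $\Phi_1$ has order zero. By (C3), every connected set on which $\Phi_1$ is bounded is itself bounded. Now $F$ is bounded on the connected sets $1+V_+$ and $-1+V_-$, so $h$ is bounded on them. Consequently, $h$ is bounded outside two sectors of opening $\pi/\rho$, and on their boundaries. As $h$ is not constant, (C1) yields $\log M(r,h)\ge cr^\rho$ for large $r$.

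Then (5) and Cauchy's estimates show that the $\Phi_\chi$ are polynomials of uniformly bounded degree. The $G_\chi$ therefore span a finite-dimensional space. Hence the operator

$$\chi\mapsto E[\chi(X_1)\mid X_2=\cdot\,]=G_\chi'/f_2$$

has finite rank from $L^2(dF_1)$ to $L^2(dF_2)$. The indicator of a set of probability $t$, divided by $\sqrt t$, tends weakly to zero as $t\to0$. By compactness, the copula gives mass $o(t)$ to each corner square of side $t$. This contradicts (S3).

*Step 2.* Near any $z_0$, choose a local coordinate $w$ such that $F=F(z_0)+w^e$. Let $m$ be the largest integer for which $\mathbf G$ is a power series in $w^m$; it divides $e$. Then $\mathbf G\circ F^{-1}$ defines an $L^1$-valued Puiseux element at $F(z_0)$, with local parameter $w^m$.

By the Weierstrass construction, these elements form a connected Riemann surface $S$. The map $h:\mathbb C\to S$ that sends $z_0$ to its element is holomorphic and onto, and $\mathbf G=\Phi\circ h$ with $\Phi$ holomorphic on $S$. Wherever $(F\circ a)'\ne0$, the elements $\mathbf G\circ a\circ(F\circ a)^{-1}$ and $\mathbf G\circ b\circ(F\circ b)^{-1}$ coincide. Therefore $h\circ a=h\circ b$.

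The surface $S$ is not compact, since $\Phi_1$ is not constant. It is not hyperbolic, by Liouville's theorem. By uniformization, it is $\mathbb C$ or $\mathbb C\setminus\{0\}$.

In the second case, $h=e^{h_1}$ with $h_1$ entire. Step 1 shows that $h_1$ is affine, so $F$ is periodic. A real period contradicts monotonicity. A nonreal period makes $F$ bounded, because $F$ is bounded on horizontal strips by Proposition 2. Hence $S=\mathbb C$, the map $h$ is affine, and $a=b$. $\square$

We return to two pairs with the same copula. A family $\mathcal X$ of bounded functions is called *determining* if the only finite complex measure on $\mathbb R$ that annihilates it is zero.

**Proposition 4.** *Let $\alpha\ge1$ and $1<\tilde\alpha<2$. Let $D\supset\mathbb R$ be a domain to which $F_2$ and all the $G_\chi$, for $\chi$ in a determining family, extend holomorphically. Then $T_2$ extends holomorphically to $D$.*

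**Proof of Proposition 4.** The map $T_2$ is real-analytic. Let $\Omega\subset D$ be the open set of points to which it can be continued along some path in $D$. Every continuation satisfies (2). If $a$ and $b$ are two continuations to the same point, the determining property gives $\tilde{\mathbf G}\circ a=\tilde{\mathbf G}\circ b$, and then $a=b$ by Proposition 3. Thus $T_2$ is single-valued on $\Omega$, and $\tilde F_2\circ T_2=F_2$ there.

Let $z_0\in D\cap\partial\Omega$. Suppose $T_2(z_n)\to w_0\in\mathbb C$ for some $z_n\to z_0$ in $\Omega$. In a local coordinate $v$ at $w_0$, we have $\tilde F_2=F_2(z_0)+v^e$. For large $n$, the germ of $v\circ T_2$ at $z_n$ is a branch of $\{F_2-F_2(z_0)\}^{1/e}$. So $T_2$ continues along every path in a small punctured disc around $z_0$, and remains bounded. Being single-valued, it extends to $z_0$, a contradiction.

Therefore $T_2\to\infty$ at every point of $D\cap\partial\Omega$. Near such a point $z_0$, the function equal to $1/T_2$ on $\Omega$ and to zero elsewhere is continuous. By Radó's theorem (C4), it is holomorphic. Hence $z_0$ is an isolated pole of $T_2$, and $F_2=\tilde F_2\circ T_2$ is unbounded near $z_0$. This is impossible, so $\Omega=D$. $\square$

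**Proposition 5.** *If $1\le\alpha\le\tilde\alpha<2$ and $\tilde\alpha>1$, then $\alpha=\tilde\alpha$ and $X\overset d=Y$.*

**Proof of Proposition 5.** If $\alpha>1$, Proposition 4 shows that $T_2$ is entire. By symmetry, so is its inverse. Thus $T_2$ is an automorphism of $\mathbb C$, hence affine, and the same holds for $T_1$. It remains to exclude $\alpha=1$.

*First case: $\alpha=1$ and $\beta_1=\beta_2=0$.* Since $\operatorname{Re}\psi(\xi,\eta)\ge|\eta|-|\xi|$, the functions $g_\xi$ are holomorphic on $D=\{|\operatorname{Im}z|<1\}$. By Proposition 4, so is $T_2$, and similarly $T_1$. These maps are injective on $D$, because $F_j=1/2+\pi^{-1}\arctan$ is.

On the real line, $f_j\le K\min(F_j,1-F_j)^2$. By (S2) and $\tilde\alpha>1$, we also have $\tilde f_j\ge c\min(\tilde F_j,1-\tilde F_j)^2$. Hence $T_j'=f_j/(\tilde f_j\circ T_j)$ is bounded on $\mathbb R$. Fix $r<1$. Koebe's distortion theorem (C5) gives

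$$|T_j(x+iy)-T_j(x)|\le K,\qquad|T_j'(x+iy)|^2\le KT_j'(x),\qquad x\in\mathbb R,\ |y|\le r.$$

The density $\tilde p$ is entire on $\mathbb C^2$. By Plancherel's theorem and the mean value inequality, $p^*(v):=\sup_{|w_1|,|w_2|\le K}|\tilde p(v+w)|$ belongs to $L^2(\mathbb R^2)$. Therefore $p=\tilde p(T_1,T_2)T_1'T_2'$ extends to $D^2$ and, uniformly in $y\in[-r,r]^2$,

$$\int|p(x+iy)|^2dx\le K\int p^*\big(T_1(x_1),T_2(x_2)\big)^2\,T_1'(x_1)T_2'(x_2)\,dx=K\|p^*\|_2^2.$$

By (C6), $e^{y\cdot\xi-\psi(\xi)}$ is square integrable for every $y\in(-1,1)^2$. Homogeneity then gives $\operatorname{Re}\psi(\xi)\ge|\xi_1|+|\xi_2|$. In particular, for both signs,

$$\int|\theta_1\pm\theta_2|\,d\sigma\ge\int(|\theta_1|+|\theta_2|)\,d\sigma.$$

Thus $\sigma$ is carried by the axes and the pair is independent, a contradiction.

*Second case: $\alpha=1$ and $\beta=(\beta_1,\beta_2)\ne0$.* Exchanging or reflecting coordinates in both vectors, we may assume $\beta_2>0$. Take the determining family $\chi(x)=e^{-(x-b)^2}$, $b\in\mathbb R$, for which $\check\chi(\xi)=(4\pi)^{-1/2}e^{-ib\xi-\xi^2/4}$. Write the double integral for $G_\chi'$ in polar coordinates $(\xi,\eta)=ru$, noting that

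$$\psi(ru)=r\psi(u)+\tfrac{2i}\pi(\beta\cdot u)\,r\log r.$$

Choose $\varepsilon>0$ such that $|\beta\cdot u|\ge\beta_2/2$ when $|u_1|\le\varepsilon$. The directions with $|u_1|>\varepsilon$ contribute an entire function of $x$, thanks to the Gaussian factor. For the others, let $\arg r=-\phi\operatorname{sgn}(\beta\cdot u)$ with $0\le\phi\le\pi/4$. For real $x$ and $|r|\ge1$, the integrand is bounded by

$$K|r|\exp\{-|r|(c-K\phi+c\phi\log|r|)\}.$$

We can thus rotate the path to $\phi=\pi/4$. There the decay is faster than exponential, so $G_\chi$ is entire. The same rotation in dimension one, up to the angle $\pi/2$, gives

$$1-F_2(z)=\frac1\pi\int_0^\infty e^{-zt-(2\beta_2/\pi)t\log t}\,\frac{\sin\{(1+\beta_2)t\}}{t}\,dt.$$

Hence $F_2$ is entire and $\log M(r,F_2)\le Ke^{Kr}$. Rotating $t$ by $\pm\pi/4$ shows that $F_2$ is bounded on $|\arg z|\le3\pi/4$.

By Proposition 4, $F_2=\tilde F_2\circ T_2$ with $T_2$ entire. Since $\tilde F_2$ is bounded on $\mathbb R$, (C1) gives $\log M(R,\tilde F_2)\ge cR$ for large $R$. By (C2), $T_2$ is of exponential type.

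For large $R$, the restriction of $T_2$ to $|\arg z|\le 3\pi/4$ omits the closure of a component of $\{|\tilde F_2|>R\}$. This set is unbounded by the maximum principle. By (C5), $|T_2'(z)|\le K(1+|T_2(z)|)/|z|$ on $|\arg z|\le2\pi/3$, so $T_2$ grows at most polynomially there. Applying (C1) to $T_2(z)/(z-1)^N$ in the remaining sector, with $N$ large, we find that $T_2$ is a polynomial. But then $1-F_2(x)=1-\tilde F_2(T_2(x))=O(x^{-\tilde\alpha})$ as $x\to+\infty$, whereas $1-F_2(x)\sim c/x$. $\square$

### 2.2. An index below one and a two-sided margin

When $\alpha<1$, call $X_j$ *two-sided* if $|\beta_j|<1$. Its density is then smooth but not analytic at zero. We show that the copula detects this point.

For $s>1$, let $\mathcal G^s$ be the Gevrey class of functions that locally satisfy $|u^{(n)}|\le K^{n+1}n!^s$. It is stable under products, composition and inversion of diffeomorphisms. It contains cutoff functions, and its compactly supported members satisfy $|\check\chi(\xi)|\le K\exp(-c|\xi|^{1/s})$; see [11, 16].

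**Proposition 6.** *Let $0<\alpha<2$, $s>1$, and let $\chi\in\mathcal G^s$ have compact support. Then $G_\chi$, $F_1$ and $F_2$ are of class $\mathcal G^s$ on $\mathbb R\setminus\{0\}$, and on all of $\mathbb R$ if $s\ge1/\alpha$.*

**Proof of Proposition 6.** Fourier inversion gives $\|\partial_2^np\|_\infty\le K^{n+1}n!^{1/\alpha}$. Since $G_\chi'(x)=\int\chi(x_1)p(x_1,x)\,dx_1$, this settles the case $s\ge1/\alpha$. Otherwise $\alpha<1$ and, for $t>0$,

$$G_\chi'(\pm t)=\frac1t\int\chi(tv)P(t;v,\pm1)\,dv,\qquad P(t;x):=t^2p(tx)=\frac1{4\pi^2}\int e^{-ix\cdot\xi-t^{-\alpha}\psi(\xi)}d\xi.$$

Near any $t_0>0$, the function $P$ is holomorphic in $t$ and bounded uniformly in $x$, while $v$ stays in a compact set. This proves the claim for $G_\chi$. The same formulas in dimension one apply to $F_j$. $\square$

**Proposition 7.** *Let $\alpha<1$, $\tilde\alpha<2$, and let $X_2$ be two-sided. Assume that $\tilde\alpha>\alpha$ or that $T_2(0)\ne0$. Then the restriction of $\sigma$ to $\{\theta_2\ne0\}$ is carried by a line. Equivalently, $X_1=A+aX_2$ with $a\ne0$ and $A$ independent of $X_2$.*

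**Proof of Proposition 7.** Split $\sigma$ according to whether $\theta_2=0$. This gives $X\overset d=(A,0)+X^0$ with independent terms, where $A$ has exponent $\psi_A(\xi):=\int_{\theta_2=0}\omega_\alpha(\xi\theta_1)\,d\sigma$.

Choose $s\in(1,1/\alpha)$, with $s\ge1/\tilde\alpha$ if $\tilde\alpha>\alpha$. Let $\chi\in\mathcal G^s$ have compact support in $O:=\{x\in I_1:x\ne0,\ T_1(x)\ne0\}$. By Proposition 6, $\tilde\chi\in\mathcal G^s$, and $\Theta:=\tilde G_{\tilde\chi}\circ\tilde F_2^{-1}$ is of class $\mathcal G^s$ near $F_2(0)$. With $F:=F_2$, Eq. (2) reads $G_\chi=\Theta\circ F$. We evaluate the high derivatives of both sides.

*Step 1.* The function $\omega_\alpha$ is $\alpha$-Hölder and its derivative vanishes at infinity. Hence $\Delta(\xi,\eta):=\psi(\xi,\eta)-\psi(0,\eta)$ is bounded by $K|\xi|^\alpha$ and tends to $\psi_A(\xi)$ as $|\eta|\to\infty$. Since $1/s>\alpha$, the function $B(\eta):=\int\check\chi(\xi)e^{-\Delta(\xi,\eta)}d\xi$ is bounded and tends to $E\chi(A)$. For $n\ge1$,

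$$F^{(n)}(x)=\frac1{2\pi}\int(-i\eta)^{n-1}e^{-ix\eta-\psi(0,\eta)}d\eta,\qquad|F^{(n)}|\le M_n:=\frac{\Gamma(n/\alpha)}{\pi\alpha}.\tag{6}$$

The derivative $G_\chi^{(n)}$ is given by the same integral with the extra factor $B(\eta)$. As $n\to\infty$, the mass of the integrand moves to infinity. Therefore

$$\sup_x\big|G_\chi^{(n)}(x)-E\chi(A)\,F^{(n)}(x)\big|=o(M_n).\tag{7}$$

*Step 2.* We now use a composition estimate of the type introduced by Bender [1]. Put $a_n:=M_n/n!$ and $\nu:=1/\alpha-1$. By Stirling's formula,

$$a_n\asymp\alpha^{-n/\alpha}\,n!^{\nu}\,n^{-(1+1/\alpha)/2}.$$

For $1\le i\le n/2$, this gives $a_ia_{n-i}/a_{n-1}\le K\{n/\binom ni\}^\nu\le K(i2^{1-i})^\nu$. Thus $\sum_{i=1}^{n-1}a_ia_{n-i}\le K_0a_{n-1}$ for some $K_0$. By induction on $j$, and then using $a_l/a_{l-1}\ge cl^\nu$, we get for $2\le j\le n$

$$\sum_{\substack{n_1+\dots+n_j=n\\ n_i\ge1}}a_{n_1}\cdots a_{n_j}\le K_0^{j-1}a_{n-j+1}\le K^j\{n\,(j-1)!\}^{-\nu}a_n.$$

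Faà di Bruno's formula now yields, uniformly near zero,

$$\big|(\Theta\circ F)^{(n)}-\Theta'(F)F^{(n)}\big|\le M_nn^{-\nu}\sum_{j\ge2}K^jj!^{s-1}(j-1)!^{-\nu}=o(M_n).\tag{8}$$

The series converges because $s-1<\nu$.

*Step 3.* We find points $x_n\to0$ with $|F^{(n)}(x_n)|\ge cM_n$. Put $\gamma:=\beta_2\tan(\pi\alpha/2)$, and let $V$ be gamma distributed with shape $v:=n/\alpha$. By (6),

$$F^{(n)}(x)=M_n\operatorname{Re}\big[(-i)^{n-1}E\exp\{i(\gamma V-xV^{1/\alpha})\}\big].$$

Take $x=(\alpha\gamma v+t)v^{-1/\alpha}$ with $t\in[0,2\pi]$, which tends to zero. With $Z:=(V-v)/\sqrt v$, a Taylor expansion gives, uniformly in $t$,

$$\gamma V-xV^{1/\alpha}=(1-\alpha)\gamma v-t-\gamma\nu Z^2/2+o_P(1).$$

Since $Ee^{-i\gamma\nu Z^2/2}\to(1+i\gamma\nu)^{-1/2}\ne0$, a suitable choice $t=t_n$ provides $x_n$.

*Step 4.* Comparing (7) and (8) at $x_n$, we obtain

$$E\chi(A)=\Theta'(F(0))=\int\chi(x_1)\,\frac{p(x_1,0)}{f_2(0)}\,dx_1.$$

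The function $p(\cdot,0)/f_2(0)$ is a probability density, with characteristic function $g_\xi(0)/f_2(0)$, and it gives mass one to $O$. As $\chi$ is arbitrary, it is the density of $A$.

On the other hand, $g_\xi(0)=e^{-\psi_A(\xi)}g^0_\xi(0)$, where $g^0_\xi$ is defined by (3) for $X^0$. Hence $g_\xi^0(0)=f_2(0)>0$ for all $\xi$. If $X^0$ were not carried by a line, (S1) would give $g_\xi^0(0)\to0$ as $|\xi|\to\infty$. Therefore $X_1^0=aX_2^0$, and $a\ne0$ because the pair is dependent. $\square$

**Proposition 8.** *If $\alpha<1$, $\alpha\le\tilde\alpha<2$ and $X$ has a two-sided margin, then $\alpha=\tilde\alpha$ and $X\overset d=Y$.*

**Proof of Proposition 8.** We first find a two-sided $X_j$ such that the restriction of $\sigma$ to $\{\theta_j\neq0\}$ is not carried by a line. Say $X_2$ is two-sided. If $j=2$ does not work, then $X_1=A+aX_2$ is two-sided too. Moreover, $\sigma$ is then carried by $\{\theta_1\ne0\}$, so $j=1$ works.

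For this $j$, Proposition 7 gives $\tilde\alpha=\alpha$ and $T_j(0)=0$. By (A.1), $\beta_j=\tilde\beta_j$. After relabelling, $X_1$ is two-sided and $T_1$ is the identity. The roles of $X$ and $Y$ are now symmetric. Suppose $\beta_2\ne\tilde\beta_2$.

If $X_2$ is two-sided, then $T_2(0)\ne0$ by (A.1), so $X_1=A+aX_2$ by Proposition 7. Hence $Y\overset d=(A,0)+W$, where $W:=(aX_2,T_2(X_2))$ is independent of $A$. The exponent of $W$ is $\tilde\psi(\xi)-\psi_A(\xi_1)$, which is continuous and homogeneous. Since $W$ has no density, the real part of this exponent vanishes at some $\xi\ne0$. Thus $W$ is carried by a line and $T_2$ is affine, a contradiction. By symmetry, $Y_2$ is not two-sided either.

The remaining case is, up to symmetry, $X_2>0>Y_2$. By (S3) applied to $X$, the copula gives mass at least $ct$ to one of the two corner squares of side $t$ along the edge $u_2=1$. For $Y$, this event implies $|Y_1|>x_t$ and $|Y_2|<\varepsilon_t$, where $x_t\to\infty$ and $P(|Y_2|<\varepsilon_t)=t$. By (S4), its probability is $o(t)$, a contradiction. $\square$

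### 2.3. An index below one and one-sided margins

In this case, the index is determined by comparing two corners of the copula $C$. Assume that $\alpha<2$ and that $\sigma$ is carried by $[0,\infty)^2$. Then $w_j:=\theta_j^\alpha$, $j\in\{1,2\}$, are probability densities with respect to $\sigma$. For $a>0$ and $v\in[0,1]$, set

$$\ell_v(a):=\log\int\big\{vw_1^{1/a}+(1-v)w_2^{1/a}\big\}^a\,d\sigma,\qquad D_a(v):=\frac{\ell_v(a)}{1-a},\qquad\kappa(a):=\max_{v}e^{D_a(v)},$$

with $D_1(v):=-\ell_v'(1)$. The quantity $D_a(v)$ is Sibson's information radius of order $1/a$ [19]. It turns out that $\kappa(\alpha)$ is the lower tail order of $C$, in the logarithmic sense; see [9] for this notion.

**Proposition 9.** *The function $\kappa$ is strictly decreasing, $\kappa>1$ everywhere, and $\kappa(a)<2$ for $a<1$. Moreover, $C(t,t)=t^{\kappa(\alpha)+o(1)}$ as $t\to0$.*

**Proof of Proposition 9.** Fix $v\in(0,1)$. The map $a\mapsto a\log\{vw_1^{1/a}+(1-v)w_2^{1/a}\}$ is the perspective of a convex function, hence convex. It is strictly convex when $w_1$ and $w_2$ are positive and distinct. It is constant when $w_1=w_2$, and affine with negative slope when $w_1w_2=0$.

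By Hölder's inequality, $\ell_v$ is convex. If it were affine on an interval, almost all the above maps would be affine with a common slope. This slope would be zero, because $\sigma$ charges the open quadrant. We would get $w_1=w_2$ a.e., which is excluded. So $\ell_v$ is strictly convex and, as $\ell_v(1)=0$, $D_a(v)$ is strictly decreasing in $a$.

The power mean inequality gives $D_a(v)>0$ for $a>1$, hence for all $a$. Since $D_a(0)=D_a(1)=0$, the maximum in $\kappa(a)$ is attained inside $(0,1)$. Thus $\kappa>1$ and $\kappa$ is strictly decreasing. For $a<1$, the strict subadditivity of $x\mapsto x^a$ gives $e^{\ell_v(a)}<v^a+(1-v)^a\le2^{1-a}$, so $\kappa(a)<2$.

Let $\bar X_n$ be the mean of $n$ independent copies of $X$, and put $x:=\operatorname{sgn}(1-\alpha)$. The open convex set $Q:=(-\infty,x)^2$ has positive probability by (S5). By Cramér's theorem for open convex sets [4, Theorem 6.1.3], which needs no moment condition, $-n^{-1}\log P(\bar X_n\in Q)$ converges to the infimum over $Q$ of the Legendre transform of the cumulant function. By Fenchel duality, this infimum is

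$$\sup_{\lambda\in[0,\infty)^2}\big\{-x(\lambda_1+\lambda_2)-\log Ee^{-\lambda\cdot X}\big\}.$$

For $\lambda=r(v,1-v)$, (S5) gives

$$\log Ee^{-\lambda\cdot X}=\begin{cases}-r^\alpha e^{\ell_v(\alpha)}/\cos(\pi\alpha/2),&\alpha\ne1,\\ \frac2\pi r\{\log r+\ell_v'(1)\},&\alpha=1.\end{cases}$$

In all cases, the supremum over $r$ equals $c_\alpha e^{D_\alpha(v)}$, where $c_\alpha>0$ depends on $\alpha$ only. The joint rate is therefore $c_\alpha\kappa(\alpha)$, and the same computation in dimension one gives the rate $c_\alpha$ for each margin.

The vector $\bar X_n$ has copula $C$ and identical margins. With $t_n:=P(\bar X_{n,1}<x)$, we have shown that $\log t_n\sim-c_\alpha n$ and $\log C(t_n,t_n)\sim-c_\alpha\kappa(\alpha)n$. The claim follows by monotonicity. $\square$

**Proposition 10.** *If $\alpha<1$, $\tilde\alpha<2$ and neither margin of $X$ is two-sided, then $\alpha=\tilde\alpha$ and $X\overset d=Y$.*

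**Proof of Proposition 10.** Reflecting the same coordinates of $X$ and $Y$, we may assume $X_1,X_2>0$. By Proposition 9 and (S4), the corner squares of side $t$ at $(0,0)$, $(0,1)$ and $(1,0)$ have mass $o(t)$. By (S3), the only open quadrant charged by $\tilde\sigma$ is the positive one.

Suppose $\tilde\sigma$ charges the point $(-1,0)$. Then $Y\overset d=Y^0-(N,0)$, with independent stable terms and with $Y_1^0$ totally skewed to the right. For $t=\tilde F_1(-b)\asymp b^{-\tilde\alpha}$, (S2) gives

$$C(t,t)\le P(N\ge b/2)\,t+P(Y_1^0\le-b/2)=O(t^2).$$

This contradicts $\kappa(\alpha)<2$. The point $(0,-1)$ is excluded likewise, so $\tilde\sigma$ is carried by $[0,\infty)^2$.

Let $H$ be the image of the measure $(w_1+w_2)\sigma$ under $w_1/(w_1+w_2)$. By (A.2), the copula determines the $H$-integrals of the functions $u\mapsto\min\{au,b(1-u)\}$, $a,b>0$. The integrals of $u$ and $1-u$ both equal one. These functions span all continuous piecewise linear functions on $[0,1]$, so $H=\tilde H$.

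The integrand in $\ell_v$ is homogeneous of degree one in $(w_1,w_2)$. Hence the functions $\kappa$ and $\tilde\kappa$ coincide. Proposition 9 gives $\kappa(\alpha)=\kappa(\tilde\alpha)$, and thus $\alpha=\tilde\alpha$. All the skewness parameters equal one, so $X\overset d=Y$. $\square$

**Proof of Theorem 1.** Take a proper pair, and assume without loss of generality that $\alpha\le\tilde\alpha$. If $\tilde\alpha=2$, then $\alpha=2$ by (S3), and the standardized margins agree. If $\alpha=\tilde\alpha=1$ and both laws are strictly stable, all margins are standard Cauchy. Apart from $\alpha=\tilde\alpha=1$, every case with $\tilde\alpha<2$ is covered by Proposition 5, 8 or 10. This proves (i).

Under the assumptions of (ii), the same reasoning shows that $X_j\overset d=Y_j$ for every $j\in J$. Sklar's theorem completes the proof. $\square$

## 3. Inference of stable copulas

Consider an i.i.d. sample of size $n$ from a law on $\mathbb R^d$ with unknown continuous margins. Assume its copula is the copula $C_{\alpha_0,\sigma_0}$ of a standardized stable law.

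**Condition 1.** We have $J=\{1,\dots,d\}$, and $\alpha_0$ belongs to a known compact set $\mathcal A\subset(0,1)\cup(1,2]$.

Let $\mathcal P$ be the set of pairs $(\alpha,\sigma)$ with $\alpha\in\mathcal A$ and $\int|\theta_j|^\alpha d\sigma=1$ for all $j$. No parametric form is imposed on $\sigma$. With $C_n$ the empirical copula, choose

$$(\hat\alpha_n,\hat\sigma_n)\in\arg\min_{(\alpha,\sigma)\in\mathcal P}\|C_n-C_{\alpha,\sigma}\|_\infty.$$

**Proposition 11.** *Under Condition 1, the minimum is attained and $\hat\alpha_n\to\alpha_0$ almost surely. If $\alpha_0<2$, then also $\hat\sigma_n\to\sigma_0$ weakly, almost surely.*

**Proof of Proposition 11.** Since $\sum_j|\theta_j|^\alpha\ge1$ on the sphere, every admissible $\sigma$ has mass at most $d$. Hence $\mathcal P$ is compact for the weak topology. By (1), the stable law depends continuously on $(\alpha,\sigma)\in\mathcal P$. Its margins are continuous, so its copula does too, in the uniform norm. The minimum is thus attained, and

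$$\|C_{\hat\alpha_n,\hat\sigma_n}-C_{\alpha_0,\sigma_0}\|_\infty\le2\|C_n-C_{\alpha_0,\sigma_0}\|_\infty\to0\quad\text{a.s.}$$

Every limit point of $(\hat\alpha_n,\hat\sigma_n)$ therefore has copula $C_{\alpha_0,\sigma_0}$. By Theorem 1, it defines the true standardized law. We conclude with (S1). $\square$

## 4. Conclusion

Outside the cases of Remark 1, the index of a stable law is a function of its copula. So are the skewness parameters and the spectral measure when $\alpha\notin\{1,2\}$. No regularity of the spectral measure is needed, and the parameters can be estimated consistently from ranks.

We have not determined whether two $1$-stable laws with different skewness parameters can share the copula of a proper pair. Our arguments are also qualitative, and give no rate of convergence for the estimator.

## Appendix A. A reminder about stable random vectors

Let $X$ be standardized, with $\alpha<2$. The following facts can be found in [18, Chapters 1, 2 and 4] and [21, Chapter 2]. In (S3)–(S5), $d=2$.

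**(S1)** The law of $X$ determines $(\alpha,\sigma)$. Two blocks of components are independent if and only if $\theta_i\theta_j=0$ $\sigma$-a.e. for all $i$ in the first block and $j$ in the second. A pair is carried by a line if and only if its spectral measure is carried by a line through the origin. Otherwise, $\operatorname{Re}\psi(\xi)\ge c|\xi|^\alpha$ and the pair has a smooth bounded density.

**(S2)** We have $I_j=\mathbb R$, unless $\alpha<1$ and $\beta_j=\pm1$, in which case $I_j=\pm(0,\infty)$. The density $f_j$ is positive on $I_j$. For $\alpha\ne1$,

$$F_j(0)=\frac12-\frac1{\pi\alpha}\arctan\Big(\beta_j\tan\frac{\pi\alpha}2\Big).\tag{A.1}$$

If $\beta_j>-1$, then $f_j(x)\sim cx^{-1-\alpha}$ as $x\to+\infty$. If $\beta_j=-1$, then $Ee^{X_j}<\infty$; if moreover $\alpha>1$, then $f_j(x)\sim Kx^{\rho/2-1}\exp(-cx^\rho)$, with $\rho=\alpha/(\alpha-1)$. Left tails are obtained by reflection.

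**(S3)** Suppose $\sigma$ charges $(0,\infty)^2$, and put $w_j:=(\theta_j^+)^\alpha/\int(\theta_j^+)^\alpha d\sigma$. Multivariate regular variation [18, Section 4.4] gives, for $a,b>0$,

$$\lim_{t\to0}\frac1tP\big(F_1(X_1)>1-at,\ F_2(X_2)>1-bt\big)=\int\min(aw_1,bw_2)\,d\sigma>0.\tag{A.2}$$

By reflection, whenever $\sigma$ charges an open quadrant, the corresponding corner square of side $t$ has mass at least $ct$. For a proper pair, this happens in at least one corner. For a proper Gaussian pair, all four squares have mass $o(t)$.

**(S4)** If $\alpha<1$, then $X$ is the absolutely convergent sum of the points of a Poisson process. Let $R$ be the sum of the absolute values of their first coordinates, so that $|X_1|\le R<\infty$. If $|\beta_2|=1$, then $R$ and $|X_2|$ are increasing functionals of the process. The Harris–FKG inequality [12, Theorem 20.4] gives

$$P(|X_1|>x,\ |X_2|<\varepsilon)\le P(R>x)\,P(|X_2|<\varepsilon).$$

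**(S5)** If $\sigma$ is carried by $[0,\infty)^2$, then $X$ is associated [18, Section 4.6]. For $\lambda\in[0,\infty)^2$ and $\alpha\ne1$,

$$\log Ee^{-\lambda\cdot X}=-\frac{1}{\cos(\pi\alpha/2)}\int(\lambda\cdot\theta)^\alpha d\sigma.$$

For $\alpha=1$,

$$\log Ee^{-\lambda\cdot X}=\frac2\pi\int\Big\{(\lambda\cdot\theta)\log(\lambda\cdot\theta)-\sum_j\lambda_j\theta_j\log\theta_j\Big\}d\sigma.$$

## Appendix B. Results from complex analysis

Let $M(r,u)$ denote the maximum of $|u|$ on $|z|=r$.

**(C1)** (Phragmén–Lindelöf [2, Chapter 1].) Let $u$ be holomorphic on a closed sector of opening $\pi/q$ and bounded on its sides. If $\liminf_{r\to\infty}r^{-q}\log M(r,u)\le0$, the maximum being taken within the sector, then $u$ is bounded in the sector.

**(C2)** (Pólya [8, Theorem 2.9].) There is $c>0$ such that $M(r,u\circ h)\ge M(cM(r/2,h),u)$ for all entire $u$ and $h$ with $h(0)=0$.

**(C3)** (Wiman [2, Chapter 3].) A nonconstant entire function $u$ of order less than $1/2$ satisfies $\limsup_{r\to\infty}\min_{|z|=r}|u(z)|=\infty$.

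**(C4)** (Radó [17, Theorem 12.14].) A continuous function on a disc that is holomorphic outside its zero set is holomorphic.

**(C5)** (Koebe [14, Chapter 1].) If $u$ is holomorphic and injective on the unit disc and $r<1$, then $|u(z)-u(0)|+|u'(z)|\le K_r|u'(0)|$ for $|z|\le r$. By subordination, if $u$ is holomorphic on the unit disc and omits a closed, connected, unbounded set containing $w_0$, then $|u'(0)|\le4|u(0)-w_0|$.

**(C6)** (Paley–Wiener [20, Chapter III, Theorem 2.3].) Let $u$ be holomorphic on $\mathbb R^2+iB$, where $B$ is an open square centred at zero. If $\sup_{y\in B}\|u(\cdot+iy)\|_2<\infty$, then $e^{y\cdot\xi}\hat u(\xi)\in L^2(\mathbb R^2)$ for every $y\in B$.
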